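\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmy}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\hSigma}{\hat{\Sigma}}
\newcommand{\hsigma}{\hat{\sigma}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\hz}{\hat{z}}
\newcommand{\hq}{\hat{q}}
\newcommand{\ha}{\hat{a}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\heta}{\hat{\eta}}
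\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Short Proof of Coexistence of Simple Spectrum]{A Short Proof of Coexistence of Measures with Simple Lyapunov Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeWitt and Mitsutani showed that, for a fully irreducible fiber-bunched cocycle over a transitive subshift of finite type, simplicity of the Lyapunov spectrum passes from one ergodic, fully supported measure with continuous local product structure to all such measures. We give a short, self-contained proof in which convergence to Dirac masses is replaced by one application of Doob's maximal inequality. The proof also shows that a single pinching orbit is enough, which answers a question of those authors.
\end{abstract}

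\maketitle

\section{Introduction}

The Lyapunov exponents of a linear cocycle depend on an invariant measure, and in general so do their multiplicities. For independent products of matrices, however, Guivarc'h and Raugi \cite{GR} found that under strong irreducibility a gap between the first two exponents is decided by the semigroup that the matrices generate. The probabilities assigned to the generators play no part.

Fiber-bunched cocycles over hyperbolic systems, equipped with measures having local product structure, behave in many ways like independent products. The counterpart of this phenomenon for such cocycles is the main result of DeWitt and Mitsutani \cite{DM}. The purpose of this paper is to give a simpler proof of it.

\begin{thmy}[{\cite[Theorem 1]{DM}}]\label{thm:simple}
Let $\hA\colon\hSigma\to\SL(d,\R)$ be a H\"older, fiber-bunched, fully irreducible cocycle over a transitive two-sided subshift of finite type. Consider the ergodic invariant probability measures on $\hSigma$ with full support and continuous local product structure. If one of them has simple Lyapunov spectrum, then all of them do.
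\end{thmy}

The terms are defined in Sections \ref{sec:defs} and \ref{sec:irred}. As in \cite{DM}, we treat one gap at a time. Write $s_1(Q)\ge s_2(Q)\ge\cdots$ for the singular values of a linear map $Q$.

\begin{thmy}\label{thm:gap}
Let $\hA\colon\hSigma\to\GL(d,\R)$ be a H\"older, fiber-bunched cocycle over a transitive two-sided subshift of finite type, and let $1\le k\le d-1$. Assume that $\hA$ is strongly irreducible on $\Gr(k,d)$ and that
\begin{equation}\label{eq:pinching}
\sup_{\hx\in\hSigma,\ n\ge1}\ \frac{s_k(\hA^n(\hx))}{s_{k+1}(\hA^n(\hx))}=\infty .
\end{equation}
Then $\lambda_k(\heta)>\lambda_{k+1}(\heta)$ for every ergodic invariant probability measure $\heta$ with full support and continuous local product structure.
\end{thmy}

If any ergodic measure $\hmu$ has $\lambda_k(\hmu)>\lambda_{k+1}(\hmu)$, then the ratio in \eqref{eq:pinching} grows exponentially along $\hmu$-almost every orbit. Hence Theorem \ref{thm:gap} contains the finer result \cite[Theorem 2]{DM}, and applying it for each $k$ gives Theorem \ref{thm:simple}.

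\begin{remark}
Theorem \ref{thm:gap} assumes less than \cite[Theorem 2]{DM} in two ways. It does not ask for irreducibility on $\Gr(d-k,d)$. Also, \eqref{eq:pinching} holds as soon as the ratio is unbounded along one orbit, which settles the question raised at the end of \cite[Section 1.2]{DM}.
\end{remark}

\subsection{Prior Results}
The subject begins with Furstenberg's theorem \cite{F} on positivity of the top exponent of an independent product. Guivarc'h and Raugi \cite{GR} proved that the top exponent is simple for strongly irreducible, contracting semigroups; see \cite[Part A, Chapter III]{BL} for an exposition and \cite{G} for products driven by Markov chains. For cocycles with holonomies, Bonatti and Viana \cite{BV} and Avila and Viana \cite{AV} obtained simple spectrum from pinching and twisting conditions at a periodic orbit. Bader and Furman \cite{BF} give a different framework, based on boundary theory.

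The proofs in \cite{GR,BV,AV,DM} follow a common plan. First, a stationary family of measures is shown to give no mass to hyperplanes. Second, its images under the cocycle are shown to converge almost surely to Dirac masses. Third, the same is done for the adjoint, and the two limits are shown to be transverse. Finally, a lemma on divergent Birkhoff sums \cite{K,At} turns divergence into linear growth. In \cite{DM} most of the work lies in the second step, which uses periodic approximation of exponents, a family of twisting rectangles built from the Oseledets subspaces of the given measure, and a density theorem.

\subsection{Discussion}
We keep the first step of this plan and remove the second and third. The reason this is possible is that a gap does not require almost sure convergence. It is enough that concentration near a given direction lasts forever with probability bounded below.

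Pinching provides one finite word whose matrix sends $3/4$ of the stationary mass into a small ball. As the word is extended at random, the mass sent into this fixed ball is a martingale. By the maximal inequality it stays above $1/4$ forever with probability at least $2/3$. Since the stationary measures avoid hyperplanes, any matrix that sends more than $1/4$ of the mass into the ball has a gap in its singular values. So at each time there is a definite chance of gaining a factor $2$ that is never lost, and counting such times gives exponential growth.

Apart from compactness arguments and Fatou's lemma, we use only the existence of holonomies, the Furstenberg--Kesten theorem and the maximal inequality. No Oseledets subspaces, periodic orbits or quasi-projective maps appear, and no result of \cite{DM} or \cite{AV} is assumed.

Several ingredients are borrowed. The reduction to the one-sided shift and the continuous stationary family come from \cite{BV,AV}; we normalize the reduction so that the family can be written down directly. The proof of Proposition \ref{prop:stationary} is Furstenberg's maximal mass argument \cite{F}, in the form given to it in \cite[Section 5]{AV} and \cite[Proposition 3.3]{DM}. The martingale is also Furstenberg's, and Proposition \ref{prop:span} adapts a standard fact about contracting semigroups \cite{GR}. The final count is in the spirit of Kesten's lemma \cite{K} and of the persistent segments used by Maher and Tiozzo \cite{MT} to prove positive drift in hyperbolic spaces. The contribution here is Section \ref{sec:persist}, which leads from non-concentration directly to that count.

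\subsection{Structure of Paper}
Section \ref{sec:defs} fixes notation and passes to the one-sided shift. Section \ref{sec:irred} draws two consequences from irreducibility. Section \ref{sec:persist} contains the martingale argument, and Section \ref{sec:conclusion} completes the proof of Theorem \ref{thm:gap}.

\section{Background and Definitions}\label{sec:defs}

Let $\hsigma\colon\hSigma\to\hSigma$ be the two-sided shift given by an irreducible transition matrix, with metric $d(\hx,\hy)=2^{-\min\{|n|:\,\hx_n\ne\hy_n\}}$. Let $\sigma\colon\Sigma\to\Sigma$ be the corresponding one-sided shift, with the analogous metric, and let $P\colon\hSigma\to\Sigma$ forget the negative coordinates. The sets $W^s_{loc}(\hx)$ and $W^u_{loc}(\hx)$ consist of the sequences that agree with $\hx$ for $n\ge0$ and for $n\le0$, respectively. We write $[0;i]=\{\hx:\hx_0=i\}$.

For $x\in\Sigma$ and a finite word $w$ of length $|w|\ge0$, the concatenation is $wx$. Whenever it occurs, $w$ is understood to range over the words for which $wx\in\Sigma$. These words depend only on $x_0$.

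The iterates of $\hA\colon\hSigma\to\GL(d,\R)$ are $\hA^n(\hx)=\hA(\hsigma^{n-1}\hx)\cdots\hA(\hx)$ and $\hA^{-n}(\hx)=\hA^n(\hsigma^{-n}\hx)^{-1}$. An $\alpha$-H\"older cocycle is \emph{fiber-bunched} if $\|\hA(\hx)\|\,\|\hA(\hx)^{-1}\|<2^\alpha$ for all $\hx$. In that case the limits
\[
H^s_{\hx\hy}=\lim_{n\to+\infty}\hA^n(\hy)^{-1}\hA^n(\hx),\qquad
H^u_{\hx\hy}=\lim_{n\to-\infty}\hA^n(\hy)^{-1}\hA^n(\hx)
\]
exist for $\hy\in W^s_{loc}(\hx)$ and $\hy\in W^u_{loc}(\hx)$, respectively, because consecutive terms differ by a uniformly exponentially small amount; see \cite[Proposition 1.2]{BV}. These \emph{holonomies} are continuous in $(\hx,\hy)$. For $*=s,u$ they satisfy, whenever all terms are defined,
\begin{equation}\label{eq:hol}
H^*_{\hx\hx}=\Id,\qquad H^*_{\hy\hz}H^*_{\hx\hy}=H^*_{\hx\hz},\qquad
\hA^n(\hy)H^*_{\hx\hy}=H^*_{\hsigma^n\hx,\hsigma^n\hy}\hA^n(\hx).
\end{equation}
The next lemma is our only use of fiber bunching.

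\begin{lemma}\label{lem:reduce}
There are continuous maps $C\colon\hSigma\to\GL(d,\R)$ and $A\colon\Sigma\to\GL(d,\R)$ such that $A(P\hx)=C(\hsigma\hx)\hA(\hx)C(\hx)^{-1}$ and
\[
\sup_w\big\|A^{|w|}(wy)A^{|w|}(wx)^{-1}-\Id\big\|\to0\quad\text{as }d(x,y)\to0 .
\]
\end{lemma}

\begin{proof}
Choose $\hq_i\in[0;i]$ for each symbol $i$. For $x\in\Sigma$, let $\phi(x)$ be the point of $W^u_{loc}(\hq_{x_0})$ that projects to $x$. Set
\[
C(\hx)=H^u_{\phi(x),\hq_{x_0}}H^s_{\hx,\phi(x)},\qquad\text{where }x=P\hx .
\]
If $P\hx=P\hy$, then $C(\hx)=C(\hy)H^s_{\hx\hy}$. By \eqref{eq:hol}, the matrix $C(\hsigma\hx)\hA(\hx)C(\hx)^{-1}$ therefore depends only on $P\hx$, and this defines $A$.

Now let $x_0=y_0$ and $n=|w|\ge1$. The points $\ha=\phi(wx)$ and $\hb=\phi(wy)$ lie in the same set $W^u_{loc}(\hq_i)$, so $C(\hb)^{-1}C(\ha)=H^u_{\ha\hb}$. Their images $\hx=\hsigma^n\ha$ and $\hy=\hsigma^n\hb$ also share a local unstable set, and $d(\hx,\hy)=d(x,y)$. By \eqref{eq:hol},
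\[
A^n(wy)A^n(wx)^{-1}=C(\hy)\hA^n(\hb)H^u_{\ha\hb}\hA^n(\ha)^{-1}C(\hx)^{-1}=C(\hy)H^u_{\hx\hy}C(\hx)^{-1}.
\]
The last expression is continuous on the compact set of pairs $\hy\in W^u_{loc}(\hx)$ and equals $\Id$ on the diagonal.
\end{proof}

\subsection{Lyapunov Exponents}
Let $\heta$ be an ergodic invariant probability measure. The Furstenberg--Kesten theorem \cite{FK}, applied to exterior powers, shows that for $\heta$-almost every $\hx$ the sequences
\[
\tfrac1n\log s_j(\hA^n(\hx))\qquad\text{and}\qquad\tfrac1n\log s_j(\hA^n(\hsigma^{-n}\hx))
\]
converge to the same constant $\lambda_j(\heta)$. The spectrum is \emph{simple} if $\lambda_1(\heta)>\dots>\lambda_d(\heta)$. Replacing $\hA$ by $A\circ P$ changes singular values by bounded factors, so it affects neither the exponents nor \eqref{eq:pinching}.

\subsection{Product Structure of Measures}
The cylinder $[0;i]$ is the product of a space of pasts and a space of futures. Let $\eta^s_i$ and $\eta^u_i$ be the two marginals of $\heta|_{[0;i]}$. The measure $\heta$ has \emph{continuous local product structure} if there is a continuous $\psi\colon\hSigma\to(0,\infty)$ with $\heta|_{[0;i]}=\psi\cdot(\eta^s_i\times\eta^u_i)$ for every $i$.

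From now on, $\hA$, $k$ and $\heta$ are as in Theorem \ref{thm:gap}. The conditional measure of $\heta$ on $P^{-1}(x)$ is $\eta_x=\psi(\cdot,x)\,\eta^s_{x_0}$. By continuity and full support, it is a probability measure for every $x\in\Sigma$. For $\hx\in\hSigma$ put $x^n=P(\hsigma^{-n}\hx)$, and define
\[
p_w(x)=\eta_x\{\hx: x^{|w|}=wx\}.
\]
This function is continuous, and it is positive because $\heta$ has full support. Uniform continuity of $\psi$ gives
\begin{equation}\label{eq:p-equi}
\sup_{n}\sum_{|w|=n}|p_w(x)-p_w(y)|\to0\quad\text{as }d(x,y)\to0 .
\end{equation}
Since $\heta$ is invariant, the conditional law of $\hsigma^{-n}\hx$ given $x^n$ is $\eta_{x^n}$. Hence
\begin{equation}\label{eq:p-chain}
p_{uw}(x)=p_w(x)\,p_u(wx)
\end{equation}
for almost every $x$, and then for every $x$ by continuity and full support. In other words, under each $\eta_x$ the sequence $(x^n)_{n\ge0}$ is a Markov chain that starts at $x$ and moves from $y$ to $iy$ with probability $p_i(y)$.

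\subsection{Grassmannians and Exterior Powers}
Let $V=\Lambda^k\R^d$ with its Euclidean structure. We view $\Gr=\Gr(k,d)$ as the compact subset of $\PP V$ formed by the lines of decomposable vectors, and we represent its points by unit vectors. For a measure $m$ on $\Gr$ and a subspace $S\subseteq V$, we abbreviate $m(\PP S\cap\Gr)$ to $m(S)$.

Put $B=\Lambda^kA$ and $B_w(x)=B^{|w|}(wx)$. Then $B_{uw}(x)=B_w(x)B_u(wx)$, and Lemma \ref{lem:reduce} gives
\begin{equation}\label{eq:B-equi}
\sup_w\|B_w(y)B_w(x)^{-1}-\Id\|\to0\quad\text{as }d(x,y)\to0 .
\end{equation}
The products along the Markov chain are
\[
G_n(\hx)=B^n(x^n)=B(x^1)B(x^2)\cdots B(x^n).
\]
For $g\in\GL(d,\R)$ we have $s_1(\Lambda^kg)/s_2(\Lambda^kg)=s_k(g)/s_{k+1}(g)$. Consequently
\begin{equation}\label{eq:gap}
\lambda_k(\heta)-\lambda_{k+1}(\heta)=\lim_{n\to\infty}\frac1n\log\frac{s_1(G_n)}{s_2(G_n)}\qquad\heta\text{-almost everywhere.}
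\end{equation}

\section{Strong Irreducibility and Distribution of Directions}\label{sec:irred}

We use the notion of irreducibility from \cite[Definitions 3.1 and 3.2]{DM}.

\begin{definition}
The cocycle $\hA$ is \emph{strongly reducible on} $\Gr(k,d)$ if there are continuous maps $S_1,\dots,S_\ell$ from $\hSigma$ to the subspaces of $V$, each of constant dimension, such that for every $\hx$ the set
\[
\cL(\hx)=\Gr\cap\big(\PP S_1(\hx)\cup\dots\cup\PP S_\ell(\hx)\big)
\]
is neither empty nor all of $\Gr$, and $\hA(\hx)\cL(\hx)=\cL(\hsigma\hx)$. Otherwise $\hA$ is \emph{strongly irreducible on} $\Gr(k,d)$. It is \emph{fully irreducible} if this holds for all $1\le k\le d-1$.
\end{definition}

The first consequence of irreducibility is the existence of stationary measures that stay away from hyperplanes.

\begin{proposition}\label{prop:stationary}
There are probability measures $(m_x)_{x\in\Sigma}$ on $\Gr$ and a number $0<\delta<1$ such that, for every $x\in\Sigma$ and every unit vector $e\in V$,
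\begin{gather}
m_x=\sum_i p_i(x)\,B(ix)_*m_{ix},\label{eq:stationary}\\
m_x\{z:|\ip{e}{z}|\le\delta\}\le\tfrac14 .\label{eq:spread}
\end{gather}
\end{proposition}

We begin with two observations, each of which will be used twice.

\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] An upper semicontinuous $F\colon\Sigma\to\R$ with $F\ge F\circ\sigma$ is constant.
\item[(b)] There is no finite nonempty collection of continuous maps $S_j$ from $\Sigma$ to the proper subspaces of $V$, each of constant dimension, such that for all $x$ every $\PP S_j(x)$ meets $\Gr$ and $B(x)$ maps $\bigcup_jS_j(x)$ onto $\bigcup_jS_j(\sigma x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set where $F$ is maximal is closed and nonempty, and it contains the preimages of its points. By transitivity, the iterated preimages of any point are dense.

(b) Given such maps, the subspaces $\Lambda^kC(\hx)^{-1}S_j(P\hx)$ define a nonempty $\hA$-invariant family $\cL$. For $0\ne f\in V$, the polynomial $\ip{f}{v_1\wedge\dots\wedge v_k}$ is nonzero, and so is any finite product of such polynomials. Hence finitely many proper subspaces cannot cover $\Gr$. Thus $\cL(\hx)\ne\Gr$, contradicting strong irreducibility.
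\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stationary}]
\emph{Construction.} Write $(\cT m)_x$ for the right side of \eqref{eq:stationary}. Fix $z\in\Gr$ and let
\[
\nu^n_x=\sum_{|w|=n}p_w(x)\,\delta_{B_w(x)z},
\]
so that $\cT\nu^n=\nu^{n+1}$ by \eqref{eq:p-chain}. By \eqref{eq:p-equi} and \eqref{eq:B-equi}, the weights and the atoms of $\nu^n_x$ vary with $x$ uniformly in $n$. Thus the maps $x\mapsto\nu^n_x$ are equicontinuous for the bounded Lipschitz metric on probability measures, and so are their averages $\frac1n(\nu^0+\dots+\nu^{n-1})$. By the Arzel\`a--Ascoli theorem, a subsequence of the averages converges to a weak* continuous family $m$. Applying $\cT$ changes the $n$th average by $(\nu^n-\nu^0)/n$, so $\cT m=m$.

Weak* continuity has the following consequence. Suppose that $x_j\to x$, that $K\subseteq\Gr$ is closed, and that each neighborhood of $K$ contains the closed sets $K_j$ for all large $j$. Then
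\begin{equation}\label{eq:usc}
\limsup_j m_{x_j}(K_j)\le m_x(K).
\end{equation}

\emph{Proper subspaces have no mass.} Suppose otherwise, and let $r<\dim V$ be the least dimension of a subspace that has positive mass for some $m_x$. By \eqref{eq:usc}, the function $m_x(S)$ on pairs $(x,S)$ with $\dim S=r$ attains its maximum $\gamma>0$ on a compact set $\cZ$. Let $\cZ_x=\{S:(x,S)\in\cZ\}$. Equation \eqref{eq:stationary} writes $m_x(S)$ as an average, with positive weights, of the numbers $m_{ix}(B(ix)^{-1}S)\le\gamma$. Therefore
\begin{equation}\label{eq:backward}
B(x)^{-1}\cZ_{\sigma x}\subseteq\cZ_x\qquad\text{for all }x .
\end{equation}

If $S\ne S'$ belong to $\cZ_x$, then $m_x(S\cap S')=0$ by the choice of $r$, so their union has mass $2\gamma$. It follows that distinct elements of $\cZ_x$ are separated by a distance independent of $x$. Indeed, otherwise a sequence of such pairs would converge to a single subspace, and by \eqref{eq:usc} that subspace would have mass at least $2\gamma$.

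Since $\cZ$ is compact, this separation makes $\#\cZ_x$ finite and upper semicontinuous. By \eqref{eq:backward} and Lemma \ref{lem:two}(a), it is a constant $\ell\ge1$, and \eqref{eq:backward} is an equality. For $y$ near $x$, each element of $\cZ_y$ is near an element of $\cZ_x$, and separation makes this correspondence injective, hence bijective. So over each small cylinder $\cZ$ is the union of the graphs of $\ell$ continuous maps. Partitioning $\Sigma$ into such cylinders, we obtain continuous maps with $\cZ_x=\{S_1(x),\dots,S_\ell(x)\}$ for all $x$. Each $\PP S_j(x)$ meets $\Gr$ because it has positive mass. This contradicts Lemma \ref{lem:two}(b).

\emph{Choice of $\delta$.} If \eqref{eq:spread} failed for every $\delta$, it would fail along sequences $\delta_j\to0$, $x_j\to x$ and $e_j\to e$. Then \eqref{eq:usc} would give $m_x(e^\perp)\ge\frac14$, which we have just excluded.
\end{proof}

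\subsection{Distribution of Pinched Directions}
Let $\cR(x)$ be the set of rank one operators on $V$ that are limits of scalar multiples of the matrices $B_w(x)$. The second consequence of irreducibility is that their images lie in no hyperplane. This is where \eqref{eq:pinching} is used.

\begin{proposition}\label{prop:span}
For every $x\in\Sigma$, the images of the operators in $\cR(x)$ span $V$.
\end{proposition}

\begin{proof}
Call the span $S(x)$. Since $B(x)B_w(x)=B_{wx_0}(\sigma x)$, we have $B(x)S(x)\subseteq S(\sigma x)$. Let $R=\lim t_jB_{w_j}(x)$ belong to $\cR(x)$, and let $y$ be close to $x$. By \eqref{eq:B-equi}, a subsequence of $t_jB_{w_j}(y)$ converges to $HR$ for some $H$ close to $\Id$. Thus $S(y)$ contains vectors close to those of a fixed basis of $S(x)$, and $\dim S$ is lower semicontinuous. Lemma \ref{lem:two}(a), applied to $-\dim S$, shows that $\dim S$ is constant. It follows that $S$ is continuous and that $B(x)S(x)=S(\sigma x)$.

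By \eqref{eq:pinching}, there are words $w_j$ and points $x_j\to x$ such that $s_1/s_2$ tends to infinity along $B_{w_j}(x_j)$. By \eqref{eq:B-equi}, it also does along $B_{w_j}(x)$, so $\cR(x)\ne\varnothing$. Hence the constant dimension is positive. Finally, decomposable vectors form a closed cone that spans $V$ and is preserved by every $B_w(y)$, so the image of any element of any $\cR(y)$ is a point of $\Gr$. Lemma \ref{lem:two}(b) now forces $S=V$.
\end{proof}

\section{Persistence of a Gap}\label{sec:persist}

For $Q\in\GL(V)$ and a unit vector $f\in V$, define
\[
\rho(Q,f)=\frac{\|Q^Tf\|^2}{s_1(Q)s_2(Q)}\le\frac{s_1(Q)}{s_2(Q)} .
\]
Unlike $s_1/s_2$, this quantity is supermultiplicative. Indeed, $s_1(Q)s_2(Q)=\|\Lambda^2Q\|$ is submultiplicative, so
\begin{equation}\label{eq:super}
\rho(QQ',f)\ge\rho(Q,f)\,\rho(Q',f'),\qquad\text{where }f'=\frac{Q^Tf}{\|Q^Tf\|}.
\end{equation}
The following proposition takes the place of convergence to a Dirac mass.

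\begin{proposition}\label{prop:persist}
There are $N\ge1$ and $c>0$ such that, for every $x\in\Sigma$ and every unit vector $f\in V$,
\[
\eta_x\big\{\rho(G_n,f)\ge2\text{ for all }n\ge N\big\}\ge c .
\]
\end{proposition}

We first show that concentration of $m_x$ forces $\rho$ to be large. Given a unit vector $v\in V$ and $0<a<1$, put $\varepsilon=a^2\delta^2/2$. Let $U(v,a)\subseteq\PP V$ be the open set of lines spanned by unit vectors $u$ with $\|u-v\|<\varepsilon$.

\begin{lemma}\label{lem:cone}
Let $Q\in\GL(V)$, and suppose that $Q_*m_x(U(v,a))>\frac14$ for some $x\in\Sigma$. Then $\rho(Q,f)\ge2$ for every unit vector $f$ with $|\ip{f}{v}|\ge2a$.
\end{lemma}

\begin{proof}
Let $e$ be a unit vector. By \eqref{eq:spread}, applied to the direction of $Q^Te$, there is a unit vector $z$ such that
\[
|\ip{Q^Te}{z}|\ge\delta\|Q^Te\|\qquad\text{and}\qquad Qz=tu,
\]
where $t\in\R$ and $u$ is a unit vector with $\|u-v\|<\varepsilon$. Since $|\ip{f}{u}|\ge2a-\varepsilon\ge a$, we have $a|t|\le|\ip{f}{Qz}|\le\|Q^Tf\|$. Hence
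\[
\|Q^Te\|\le\frac{|t|\,|\ip{e}{u}|}{\delta}\le\frac{|\ip{e}{u}|}{a\delta}\,\|Q^Tf\| .
\]
Here $|\ip{e}{u}|\le1$ always, and $|\ip{e}{u}|\le\varepsilon$ when $e\perp v$. By the min-max formula for the singular values of $Q^T$,
\[
s_1(Q)\le\frac{\|Q^Tf\|}{a\delta},\qquad s_2(Q)\le\frac{\varepsilon\|Q^Tf\|}{a\delta}.
\]
Multiplying these gives $s_1(Q)s_2(Q)\le\frac12\|Q^Tf\|^2$.
\end{proof}

Recall Doob's maximal inequality: a nonnegative martingale with initial mean $b$ ever reaches the level $t>0$ with probability at most $b/t$.

\begin{proof}[Proof of Proposition \ref{prop:persist}]
The space of pairs $(x,f)$ is compact, and the assertion survives increasing $N$ and decreasing $c$. So it suffices to find constants that work near a given pair $(x,f)$.

By Proposition \ref{prop:span}, some $R\in\cR(x)$ has image not orthogonal to $f$. After scaling, $Rz=\ip{e}{z}v$ for unit vectors $e$ and $v$. Let $a=|\ip{f}{v}|/3$ and $U=U(v,a)$. Every operator close enough to $R$ maps the set $\{z:|\ip{e}{z}|\ge\delta\}$ into $U$. We may choose a word $w$ such that a multiple of $B_w(y)$ is this close to $R$ for $y=x$, and hence for all $y$ near $x$. For these $y$, \eqref{eq:spread} gives
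\begin{equation}\label{eq:start}
B_w(y)_*m_{wy}(U)\ge\tfrac34 .
\end{equation}
Shrinking the neighborhood of $x$, we may also assume that $p_w(y)\ge p_w(x)/2$.

Fix such a $y$, and let $(y^n)$ be the Markov chain with law $\eta_y$. Set
\[
M_n=(G_n)_*m_{y^n}(U)\in[0,1].
\]
This is a martingale, because by \eqref{eq:stationary}
\[
\mathbb{E}(M_{n+1}\mid y^0,\dots,y^n)=\sum_ip_i(y^n)\,\big(G_nB(iy^n)\big)_*m_{iy^n}(U)=M_n .
\]
Condition on the event $y^{|w|}=wy$, which has probability $p_w(y)$. By \eqref{eq:start}, the nonnegative martingale $(1-M_n)_{n\ge|w|}$ then starts at a value at most $\frac14$. The probability that it ever reaches $\frac34$ is therefore at most $\frac13$. Hence
\[
\eta_y\big\{M_n>\tfrac14\text{ for all }n\ge|w|\big\}\ge\tfrac23\,p_w(y)\ge\tfrac13\,p_w(x).
\]
On this event, Lemma \ref{lem:cone} gives $\rho(G_n,f')\ge2$ for all $n\ge|w|$ and all unit vectors $f'$ with $|\ip{f'}{v}|\ge2a$. These vectors form a neighborhood of $f$. So $N=\max\{|w|,1\}$ and $c=p_w(x)/3$ work near $(x,f)$.
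\end{proof}

\section{Conclusion of Proof of Theorem \ref{thm:gap}}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $N$ and $c$ from Proposition \ref{prop:persist}. Fix a unit vector $f\in V$ and write $\rho_n(\hx)=\rho(G_n(\hx),f)>0$. Call an integer $j\ge0$ \emph{persistent} for $\hx$ if
\[
\rho_n(\hx)\ge2\rho_{jN}(\hx)\qquad\text{for all }n\ge(j+1)N .
\]
We have $G_{jN+l}(\hx)=G_{jN}(\hx)\,G_l(\hsigma^{-jN}\hx)$. Given $x^{jN}$, the vector $G_{jN}^Tf$ is determined, and $\hsigma^{-jN}\hx$ has law $\eta_{x^{jN}}$. By \eqref{eq:super} and Proposition \ref{prop:persist}, each $j$ is therefore persistent with $\heta$-probability at least $c$.

Let $K_J(\hx)$ be the number of persistent $j<J$. Then $0\le K_J/J\le1$ and $\int K_J/J\,d\heta\ge c$. By Fatou's lemma applied to $1-K_J/J$, we have $\limsup_JK_J/J\ge c$ on a set of positive measure.

Choose $\hx$ in this set for which \eqref{eq:gap} holds, and let $j_1<j_2<\cdots$ be its persistent integers. For $J>j_1$, the value of $\rho_n$ at least doubles from each term of the list $j_1N,\dots,j_{K_J}N,JN$ to the next. Thus $\rho_{JN}\ge2^{K_J}\rho_{j_1N}$. Since $\rho_n\le s_1(G_n)/s_2(G_n)$, we conclude that
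\[
\lambda_k(\heta)-\lambda_{k+1}(\heta)\ge\limsup_{J\to\infty}\frac{\log\rho_{JN}}{JN}\ge\frac{c\log2}{N}>0 .\qedhere
\]
\end{proof}

\end{document}
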